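\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\let\ge=\geqslant \let\le=\leqslant
\def\e{\varepsilon} \def\s{\sigma} \def\t{\tau} \def\S{\Sigma}
\def\Re{\mathbb{R}} \def\rho{\varrho} \def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}\openup 1\jot
\title[The Lexicographic Test for Perfection]{The Length of the Lexicographic Test for Perfect Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callejas, Govindan and Pahl \cite{CGP2024} bounded the number of levels needed to characterize perfect equilibria by Lexicographic Probability Systems (LPSs), and asked whether their bounds could be lowered. Let there be $N$ players, and let $m$ be the dimension of the space of mixed-strategy profiles. We show that it suffices to require full support by level $(2N-3)^m$ and optimality up to level $(2N-3)^{2m}$. If $N \ge 3$ and the players have equally many strategies, then $(N/4)^m$ and $(N/4)^{2m}$ levels are necessary, so the bounds are optimal up to an absolute constant in the base. For two-action games with many players, the optimal value of the first bound lies between $1.25^N N!$ and $2^N N!$. It therefore exceeds the B\'ezout number of the game by an exponential factor.
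\end{abstract}

\maketitle

\section{Introduction}

An equilibrium is perfect \cite{S1975} if it remains optimal along some sequence of vanishing trembles. Following Blume, Brandenburger and Dekel \cite{BBD1991}, one can try to replace the sequence with a finite hierarchy of beliefs, a lexicographic probability system (LPS). Govindan and Klumpp \cite{GK2002} (henceforth GK) showed that one LPS per player will do, and that its length can be fixed in advance from the numbers of players and strategies. Their test has two parameters: every strategy must have appeared by level $\ell$, and the equilibrium must be lexicographically optimal up to level $K$. Callejas, Govindan and Pahl \cite{CGP2024} (henceforth CGP) gave explicit values for both, using the curve-selection lemma of Basu and Roy \cite{BR2018} and the \L{}ojasiewicz inequality of Kurdyka and Spodzieja \cite{KS2014}. With $N$ players and $\kappa$ pure strategies in all, their $\ell$ exceeds $(2N+3)^{5\kappa}$, and their $K$ is larger by a factor of more than $(6N-9)^{2\kappa-1}$. They asked whether the multilinearity of payoffs allows smaller values. We know of no later improvement, and of no lower bound that grows with the game.

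This paper gives upper and lower bounds that nearly match. With $m = \kappa - N$, one can take $\ell = (2N-3)^m$ and $K = \ell^2$. When the players have equally many strategies, the least possible $\ell$ is $(cN)^m$ and the least possible $K$ is $(c'N)^{2m}$, with $c$ and $c'$ between $1/4$ and $2$. It is natural to guess that the exact answer for $\ell$ is governed by the B\'ezout number of the equilibrium equations. This number is the maximal number of regular completely mixed equilibria \cite{MM1997}. For two-action games it is the number of derangements of the players, which is less than $N!$ and is attained as the algebraic degree of an equilibrium \cite{OR2026}. We show that the guess is wrong by an exponential factor. We do not determine the constants $c$ and $c'$.

The upper bounds come from counting the solutions of a perturbed Lagrange system. This method is well established. Koll\'ar \cite{K1999} used it for the \L{}ojasiewicz exponent at an isolated zero, and Nie and Ranestad \cite{NR2009} and Jeronimo, Perrucci and Tsigaridas \cite{JPT2013} used it for the algebraic degree of a minimizer. We apply it over a field of Puiseux series, where a single count controls both $\ell$ and $K/\ell$. That count replaces both of the tools used by CGP, and it is stronger here than the general effective \L{}ojasiewicz inequality of Basu and Mohammad-Nezhad \cite{BM2022}. The lower bounds start from the classical chain $z_{i+1} = z_i^d$ (see \cite[Example 1]{K1999}). That polynomial systems can be encoded in games is known \cite{D2003}, but a multilinear payoff contains no powers, and we cannot afford extra variables to compute them. We obtain the powers from an interpolation argument that spends one strategy on each link of the chain. To pass the B\'ezout number we add a construction based on the arithmetic-geometric mean inequality.

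\section{Definitions and Statement of The Theorems}\label{sec definitions}

Let $G$ be a normal-form game with players $1, \ldots, N$, where $N \ge 2$. Player $n$ has pure strategies $S_n = \{0, 1, \ldots, m_n\}$, mixed strategies $\S_n$ and a multilinear payoff function $G_n$. We number the players so that $m_1 \ge \cdots \ge m_N \ge 1$, and call $(m_1, \ldots, m_N)$ the \emph{format} of $G$. The set $\S \equiv \prod_n \S_n$ has dimension $m \equiv \sum_n m_n$. Given $\s \in \S$, write
\[
D_{n,s}(\t) \equiv G_n(\s_n, \t_{-n}) - G_n(s, \t_{-n}), \qquad s \in S_n.
\]

\begin{definition}
Let $P(\s)$ be the set of completely mixed $\t \in \S$ with $D_{n,s}(\t) \ge 0$ for all $n$ and $s$. The profile $\s$ is a \emph{perfect equilibrium} if it lies in the closure of $P(\s)$.
\end{definition}

\begin{definition}
An \emph{LPS profile of order $K$} assigns to each player $n$ a list $\rho_n = (\rho_n^0, \ldots, \rho_n^K)$ of elements of $\S_n$. For $0 \le k \le K$, the \emph{level-$k$ belief} $\mu_n^k$ of player $n$ is the average of the product distributions $\otimes_{j \ne n} \rho_j^{k_j}$ over all $(k_j)_{j \ne n}$ with sum $k$.
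\end{definition}

\begin{definition}\label{def test}
Let $0 \le \ell \le K$ be integers. The profile $\s$ \emph{passes the $(\ell, K)$-test} if there is an LPS profile $\rho$ of order $K$ such that, for every player $n$:
\begin{enumerate}
\item the supports of $\rho_n^0, \ldots, \rho_n^\ell$ cover $S_n$;
\item $\rho_n^0 = \s_n$;
\item for every $s \in S_n$, the vector $(G_n(\s_n, \mu_n^k))_{k=0}^K$ is lexicographically at least as large as $(G_n(s, \mu_n^k))_{k=0}^K$.
\end{enumerate}
The pair $(\ell, K)$ is \emph{valid} for a format if, in every game of that format, the profiles that pass the $(\ell,K)$-test are exactly the perfect equilibria.
\end{definition}

The earlier results can now be stated as follows.

\begin{theorem}[GK, CGP]\label{thm GK}
Every format has a valid pair. With $\kappa = m+N$, $d = N-1$, $Z = (2d+6)(2d+5)^{\kappa-1}$ and $D = 5(\kappa(2d+4)+2)Z$, one such pair is
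\[
\ell = 2d(ZD)^2(1+Z), \qquad K = d(6d-3)^{2\kappa-1}\ell.
\]
\end{theorem}

Let $\ell^*$ and $K^*$ be the least values of $\ell$ and of $K$ that occur in a valid pair. Our bounds use two constants:
\[
\Delta \equiv \min\Big\{ (2N-3)^m,\ \frac{2^m\, m!}{m_1! \cdots m_N!} \Big\}, \qquad \Lambda \equiv \prod_{n=3}^N (n-1)^{m_n}.
\]

\begin{theorem}\label{thm upper}
If $\ell \ge \Delta$ and $K \ge \Delta \ell$, then $(\ell, K)$ is valid. In particular, $\ell^* \le \Delta$ and $K^* \le \Delta^2$.
\end{theorem}

\begin{theorem}\label{thm lower}
If $N \ge 3$ and $(\ell, K)$ is valid, then $\ell \ge \Lambda/(N-1)$ and $K \ge \Lambda \ell$.
\end{theorem}

\begin{corollary}\label{cor equal}
If each of $N \ge 3$ players has $a$ strategies, so that $m = N(a-1)$, then
\[
(N/4)^m \le \ell^* \le (2N-3)^m, \qquad (N/4)^{2m} \le K^* \le (2N-3)^{2m}.
\]
\end{corollary}

\begin{proof}
Here $\Lambda/(N-1) \ge ((N-2)!)^{a-1}$, so it suffices to show that $(N-2)! \ge (N/4)^N$. This is checked directly for $N \le 6$. It then follows by induction, since $(1+1/N)^N (N+1)/4 \le N-1$ for $N \ge 6$.
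\end{proof}

For two-action games, $\Lambda = (N-1)!$ and $\Delta \le 2^N N!$. Thus Theorem \ref{thm lower} reaches the B\'ezout number up to a polynomial factor, while Theorem \ref{thm upper} has an additional factor $2^N$. The last theorem shows that some exponential factor is needed.

\begin{theorem}\label{thm gain}
For every $0 < \gamma < 2^{1/3}$ there is an $N_0$ such that, if each of $N \ge N_0$ players has $a \ge 2$ strategies, then $\ell^* \ge (\gamma^N N!)^{a-1}$. In particular, for two-action games with $N \ge N_0$,
\[
\gamma^N N! \le \ell^* \le 2^N N!.
\]
\end{theorem}

\begin{remark}
For $N = 2$ we have $\Delta = 1$, which recovers the known values $\ell = K = 1$. For three players with two actions each, $\Delta = 27$, whereas the $\ell$ of Theorem \ref{thm GK} exceeds $10^{34}$. Exponential growth begins with the third player: for $N = 3$, Theorem \ref{thm lower} gives $\ell^* \ge 2^{a-2}$.
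\end{remark}

\begin{remark}
The two constants are also comparable in unbalanced formats. Let $H_N = \sum_{n \le N} 1/n$. The multinomial theorem, applied to the probabilities $1/(nH_N)$, gives $m!/\prod_n m_n! \le \prod_n (nH_N)^{m_n}$. Hence $\Delta \le (4H_N)^m \Lambda$.
\end{remark}

\section{Some Facts About Polynomials and Power Series}

Let $F = \Re((t))$ be the field of formal Laurent series, and let $R = \bigcup_{q \ge 1} \Re((t^{1/q}))$ be the field of Puiseux series. The \emph{order} $o(f)$ of $f \in R$ is its least exponent, with $o(0) = \infty$. A nonzero series is positive if its leading coefficient is positive. With this ordering $R$ is a real closed field \cite[Chapter 2]{BPR2006}. We write $f = O(g)$ if $o(f) \ge o(g)$, and $f \ge -O(g)$ if $f \ge -C|g|$ for some real $C$. We write $f \sim g$ if $f$ and $g$ have the same leading term.

\begin{definition}
An \emph{$(\ell, K)$-curve} for $\s$ is a vector $\eta = (\eta_{n,s})$ of formal power series in $t$ such that, for all $n$ and $s$:
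\begin{enumerate}
\item[(a)] $\eta_{n,s} > 0$ and $o(\eta_{n,s}) \le \ell$;
\item[(b)] $\eta_n(0) = \s_n$, and the coordinates of $\eta_n$ sum to $1$;
\item[(c)] $D_{n,s}(\eta) \ge -O(t^{K+1})$.
\end{enumerate}
The curve is \emph{exact} if $D_{n,s}(\eta) \ge 0$ for all $n$ and $s$.
\end{definition}

The next lemma is Claim 3.3 of GK, with a different normalization. We include the short proof.

\begin{lemma}\label{lem curve}
A profile passes the $(\ell,K)$-test iff it has an $(\ell,K)$-curve.
\end{lemma}

\begin{proof}
For an LPS profile $\rho$, put $\hat\rho_n = \sum_{k \le K} t^k \rho_n^k$. For $k \le K$, the coefficient of $t^k$ in $D_{n,s}(\hat\rho)$ is a positive multiple of $G_n(\s_n, \mu_n^k) - G_n(s, \mu_n^k)$. So condition (3) of Definition \ref{def test} says that $\hat\rho$ satisfies (c). Property (c) survives three operations: multiplying a player's vector by a power series with positive constant term, adding $O(t^{K+1})$, and replacing $t$ by $\e t$ for a real $\e > 0$.

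If $\rho$ satisfies (1)--(3), then $\eta_n = \hat\rho_n/(1 + t + \cdots + t^K)$ is an $(\ell,K)$-curve. Conversely, let $\eta_n = \sum_j t^j \eta_n^j$ be an $(\ell,K)$-curve, and put $\rho_n^k = \sum_{j \le k} \e^j \eta_n^j$ for $k \le K$. For small $\e > 0$ this is a probability vector, and it gives positive weight to $s$ iff $k \ge o(\eta_{n,s})$. Also $\hat\rho_n = \eta_n(\e t)/(1-t) + O(t^{K+1})$. Hence $\rho$ satisfies (1)--(3).
\end{proof}

We use the multihomogeneous B\'ezout inequality \cite{MS1987}. Consider as many polynomial equations as unknowns, over an algebraically closed field of characteristic zero. Split the unknowns into groups of sizes $a_1, a_2, \ldots$, and suppose that equation $j$ has degree at most $d_{jl}$ in group $l$. Then the number of isolated solutions is at most the coefficient of $\prod_l h_l^{a_l}$ in $\prod_j \sum_l d_{jl} h_l$.

Take the $m$ probabilities $\t_{n,s}$, $s \ge 1$, as coordinates on $\S$, and let $\S(R) \subset R^m$ be the set defined by the same inequalities as $\S$. A polynomial is \emph{multi-affine} if it has degree at most one in the coordinates of each player. It is \emph{admissible} if, in addition, its total degree is at most $N-1$. Affine functions and the functions $D_{n,s}$ are admissible.

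\begin{proposition}\label{prop degree}
Let $X$ be a nonempty subset of $\S(R)$ defined by finitely many inequalities $g \ge 0$, with each $g$ admissible and with coefficients in $F$. Let $f$ be the maximum of finitely many affine functions with coefficients in $F$. Then $f$ attains its minimum over $X$ at a point of $\Re((t^{1/q}))^m$, for some $q \le \Delta$.
\end{proposition}

\begin{proof}
We can split $X$ according to which affine function is largest, so we may assume that $f$ is affine. Write $X = \{x : g_1(x) \ge 0, \ldots, g_J(x) \ge 0\}$, where the list includes the inequalities that define $\S$.

\emph{Perturbation.} Adjoin positive infinitesimals $\e_1, \ldots, \e_J, \delta_1, \ldots, \delta_m$ to $R$ one after another, taking the real closure each time, and call the resulting field $R'$. These elements are algebraically independent over $R$. Setting them to zero in reverse order defines an order-preserving ring homomorphism $\lim$, from the elements of $R'$ that are bounded over $R$ onto $R$ \cite[Chapter 2]{BPR2006}. It maps the bounded elements of $F' \equiv F(\e, \delta)$ into $F$.

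The set $X' = \{x \in R'^m : g_j(x) + \e_j \ge 0 \text{ for all } j\}$ is closed and bounded, and it contains $X$. By the Tarski-Seidenberg principle, $f(x) + \delta \cdot x$ attains its minimum over $X'$ at some $x'$. Taking limits shows that $x^* \equiv \lim x'$ lies in $X$ and minimizes $f$ there.

\emph{Nondegeneracy.} Let $\Psi$ be a polynomial map with coefficients in $F$, and suppose that the coordinates of $\Psi(y)$ are algebraically independent over $F$. Then the Jacobian of $\Psi$ at $y$ has full row rank. Indeed, in characteristic zero there are $F$-derivations $\partial_i$ of $R'$ such that $\partial_i(\Psi_j(y))$ is $1$ for $i = j$ and $0$ otherwise. By the chain rule, the vectors $\partial_i y$ form a right inverse of the Jacobian.

Let $I$ be the set of $j$ with $g_j(x') = -\e_j$, and let $k = |I|$. By the previous paragraph the gradients $\nabla g_j(x')$, $j \in I$, are linearly independent. So $k \le m$, and Lagrange's theorem, which transfers to $R'$, gives a $\lambda' \in R'^I$ such that $(x', \lambda')$ solves
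\begin{equation}\label{eq lagrange}
g_j(x) = -\e_j \quad (j \in I), \qquad \sum_{j \in I} \lambda_j \nabla g_j(x) - \nabla f = \delta.
\end{equation}
This is a system of $m+k$ equations in $m+k$ unknowns. Its right-hand sides are algebraically independent over $F$, so the same paragraph shows that $(x', \lambda')$ is a nonsingular solution. It is therefore algebraic over $F'$, and all its conjugates are nonsingular solutions too. Thus $[F'(x') : F']$ is at most the number of isolated solutions of \eqref{eq lagrange}.

\emph{Counting.} Put $d = N-1$. With the two groups $x$ and $\lambda$, the B\'ezout bound is the coefficient of $h^m u^k$ in $(dh)^k((d-1)h + u)^m$. This is
\[
\binom mk d^k (d-1)^{m-k} \le (2d-1)^m = (2N-3)^m.
\]
With one group for each player and one for $\lambda$, the bound is the coefficient of $u^k \prod_n h_n^{m_n}$ in $(\sum_n h_n)^k(u + \sum_n h_n)^m$. This is $\binom mk m!/\prod_n m_n!$. Hence $[F'(x'):F'] \le \Delta$.

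\emph{Specialization.} Any $\Delta+1$ monomials in $x'$ satisfy a nontrivial linear relation over $F'$. Divide it by a coefficient of largest absolute value and apply $\lim$. The result is a nontrivial linear relation over $F$ among the same monomials in $x^*$. So $[F(x^*) : F] \le \Delta$. Finally, let $q$ be the least common denominator of the exponents in $x^*$. The substitutions $t^{1/q} \mapsto \zeta t^{1/q}$, with $\zeta \in \mathbb C$ and $\zeta^q = 1$, fix $F$ and send $x^*$ to $q$ distinct points. Therefore $q \le \Delta$.
\end{proof}

\section{Proof of Theorem \ref{thm upper}}\label{sec upper}

By Lemma \ref{lem curve}, it is enough to prove two claims:
\begin{enumerate}
\item[(i)] a perfect equilibrium has an exact curve whose coordinates have order at most $\Delta$;
\item[(ii)] a profile that has an $(\ell,K)$-curve with $K \ge \Delta\ell$ is perfect.
\end{enumerate}
In what follows, $\Vert \cdot \Vert$ is the maximum norm.

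For (i), let $\s$ be perfect, and let $X$ consist of the $\t \in \S(R)$ with $\t_{n,s} \ge t$ and $D_{n,s}(\t) \ge 0$ for all $n$ and $s$. Since $t$ is smaller than every positive real number, $X$ contains $P(\s)$. By Proposition \ref{prop degree}, $\Vert \t - \s \Vert$ is minimized over $X$ at a point $\t(t)$ with exponents in $\frac1q \mathbb Z$, where $q \le \Delta$. As $\s$ is in the closure of $P(\s)$, the minimum is smaller than every positive real number. Hence $\eta(t) \equiv \t(t^q)$ is a vector of power series with $\eta(0) = \s$. It satisfies $D_{n,s}(\eta) \ge 0$ and $\eta_{n,s} \ge t^q$, which proves (i).

For (ii), let $\eta$ be the given curve. Choose a real $C$ with $D_{n,s}(\eta) \ge -Ct^{K+1}$ for all $n$ and $s$, and fix a real $\beta > 0$. Let $X$ consist of the $\t \in \S(R)$ with $\Vert \t - \s \Vert \le \beta$ and $D_{n,s}(\t) \ge -Ct$ for all $n$ and $s$. This set contains $\eta(t^{1/(K+1)})$. By Proposition \ref{prop degree}, $\min_{n,s} \t_{n,s}$ is maximized over $X$ at a point $\t(t)$ with exponents in $\frac1q \mathbb Z$, where $q \le \Delta$. Comparison with $\eta(t^{1/(K+1)})$ shows that each $\t_{n,s}$ is positive and that
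\[
0 \le o(\t_{n,s}) \le \frac{\ell}{K+1} < \frac1\Delta \le \frac1q.
\]
So every $\t_{n,s}$ has order zero. The constant term $\t(0)$ is then a point of $P(\s)$ within $\beta$ of $\s$. Since $\beta$ was arbitrary, $\s$ is perfect. \qed

Claims (i) and (ii) also show that a profile is perfect iff it has an exact curve. We use this below.

\section{Proof of Theorem \ref{thm lower}}\label{sec lower}

We first show how to turn a triangular system of polynomial conditions into a game, and then apply the construction twice. Put $r = m_3 + \cdots + m_N$ and
\[
d_i \equiv \max \{\, q : i \le m_{q+1} + \cdots + m_N \,\}, \qquad 1 \le i \le r.
\]
For each $n \ge 3$, exactly $m_n$ of the $d_i$ equal $n-1$. Thus $N - 1 = d_1 \ge \cdots \ge d_r = 2$ and $\prod_i d_i = \Lambda$.

Call $(n,s)$ an \emph{active pair} if $1 \le s \le \min\{m_n, m_3\}$. There are $r$ active pairs with $n \ge 3$. Choose distinct positive reals $c_{n,s}$, one for each active pair, and define linear forms on $\Re^r$ by
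\[
L_{n,s}(z) = z_1 + c_{n,s} z_2 + \cdots + c_{n,s}^{r-1} z_r.
\]
The construction has two variants, indexed by $\theta \in \{0,1\}$. If $\theta = 0$ we use these forms as they are. If $\theta = 1$ we replace $L_{N,1}$ with $z_r$. By Vandermonde's determinant, any $r$ of the forms are linearly independent in either variant. For the same reason, any $i$ of the unmodified forms are independent on $W_i \equiv \{z_{i+1} = \cdots = z_r = 0\}$.

Let $\mathcal I_i$ be the ideal generated by the products $z_j z_l$ with $j > i$ and $l$ arbitrary; in particular $\mathcal I_r = 0$. Say that a polynomial has \emph{level $i$}, where $1 \le i \le r - \theta$, if it is the sum of a linear form in $z_1, \ldots, z_r$ and a polynomial in $z_1, \ldots, z_i$ of degree at most $d_{i+\theta}$.

\begin{lemma}\label{lem interpolation}
Let $f$ have level $i$, and let $n \ge 3$. There is a multi-affine polynomial $g$ in variables $x_{j,s}$, indexed by the active pairs with $j \ne n$, such that $g(L(z)) - f(z) \in \mathcal I_i$.
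\end{lemma}

\begin{proof}
The players other than $n$ have at least $r$ forms among them, so every affine function can be reproduced exactly. It remains to treat a monomial $f$ in $z_1, \ldots, z_i$ of degree $q$, where $2 \le q \le p \equiv d_{i+\theta}$.

If any $p$ players are excluded, the others still have at least $m_{p+1} + \cdots + m_N - \theta \ge i$ unmodified forms, and these span the linear functions on $W_i$. Working on $W_i$, expand the first factor of $f$ in the forms of the players other than $n$. In each resulting term, expand the second factor in the forms of the players other than $n$ and the player just used. Continue in this way. At most $q \le p$ players are ever excluded, so the process ends with a multi-affine $g$, homogeneous of degree $q$, such that $g(L(z)) = f(z)$ on $W_i$. The difference is homogeneous of degree $q \ge 2$ and vanishes on $W_i$. It therefore lies in $\mathcal I_i$.
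\end{proof}

This device is similar to the multivariate interpolation of Chung and Yao \cite{CY1977}.

Suppose now that each active pair $(n,s)$ with $n \ge 3$ is assigned a condition, either $f_{n,s} = 0$ or $f_{n,s} \ge 0$, where $f_{n,s}$ has some level. Let $g_{n,s}$ be given by Lemma \ref{lem interpolation}. By the \emph{perturbed condition} we mean the one with $g_{n,s}(L(z))$ in place of $f_{n,s}(z)$.

Choose $\s \in \S$ so that the strategies with probability zero are exactly those that were assigned inequalities; call these strategies \emph{unused}. Put $x_{n,s} = \t_{n,s} - \s_{n,s}$, and define $z = z(x)$ by the $r$ equations $x_{n,s} = L_{n,s}(z)$, $n \ge 3$. For $1 \le s \le m_3$, put
\[
g_{1,s} = x_{2,s} - L_{2,s}(z(x)), \qquad g_{2,s} = x_{1,s} - L_{1,s}(z(x)).
\]
Let $g_{n,s} = 0$ in all remaining cases, including $s = 0$. Each $g_{n,s}$ is multi-affine and does not involve player $n$. So $G_n(s, \t_{-n}) \equiv -g_{n,s}(x)$ defines a game of the given format.

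\begin{lemma}\label{lem game}
In this game, $\s$ has an $(\ell,K)$-curve iff there is a vector $z$ of power series with $z(0) = 0$ such that:
\begin{enumerate}
\item each perturbed condition holds up to an error $O(t^{K+1})$;
\item for each unused strategy $(n,s)$, $L_{n,s}(z)$ is positive and has order at most $\ell$.
\end{enumerate}
Exact curves correspond in the same way to exact solutions.
\end{lemma}

\begin{proof}
We have $g_{n,s} = D_{n,s} - D_{n,0}$ and $\sum_s \s_{n,s} D_{n,s} = 0$, and $\s_{n,0} > 0$. Hence (c) holds iff $g_{n,s} \ge -O(t^{K+1})$ for the unused strategies and $g_{n,s} = O(t^{K+1})$ for all others. Given a curve, the conditions for players 1 and 2 yield $x_{n,s} = L_{n,s}(z(x)) + O(t^{K+1})$ for every active pair. So $z(x)$ has properties (1) and (2). Conversely, given $z$, put $x_{n,s} = L_{n,s}(z)$ for the active pairs and $x_{n,s} = 0$ for the other pairs with $s \ge 1$. The exact case is the same with all errors equal to zero.
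\end{proof}

Call the equation $z_{i+1} - z_i^{d_{i+\theta}} = 0$ the \emph{$i$-th link}, for $1 \le i < r$. It has level $i$. Suppose that $z(0) = 0$ and that the perturbed $i$-th link holds up to $O(t^{K+1})$. Suppose also that $o(z_{i+1}) \le K$ and that $o(z_j) \ge o(z_{i+1})$ for all $j > i$. Then the error and the term from $\mathcal I_i$ both have higher order than $z_{i+1}$, and so
\begin{equation}\label{eq link}
z_{i+1} \sim z_i^{d_{i+\theta}}.
\end{equation}
By backward induction, if all the perturbed links hold up to $O(t^{K+1})$ and $o(z_r) \le K$, then \eqref{eq link} holds for every $i$. Backward induction also shows that an exact solution of the perturbed links with $z_r = 0$ is identically zero. Finally, the linear parts of the perturbed links are $z_2, \ldots, z_r$. By the implicit function theorem they have an exact solution with $z_1 = t^l$, for any $l \ge 1$. This solution has $z_r \ne 0$, so it satisfies \eqref{eq link} for every $i$.

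\emph{The bound on $\ell$.} Take $\theta = 1$. Assign the inequality $0 \ge 0$ to $(N,1)$ and the $r-1$ links to the other pairs. The only unused strategy is $(N,1)$, and its probability is $z_r$. The exact solution with $z_1 = t$ has $z_r > 0$, so $\s$ is perfect. If $(\ell,K)$ is valid, then $\s$ has an $(\ell,K)$-curve. The corresponding $z$ has $o(z_r) \le \ell \le K$, and \eqref{eq link} gives
\[
\ell \ge o(z_r) = d_2 \cdots d_r \, o(z_1) \ge \Lambda/(N-1).
\]
In particular $\ell \ge 1$.

\emph{The bound on $K$.} Take $\theta = 0$. Assign $-z_r^2 \ge 0$ to $(N,1)$ and the links to the other pairs. The inequality has level $r$, so it is not perturbed. Every exact solution has $z_r = 0$, hence $z = 0$ and $L_{N,1}(z) = 0$. Thus $\s$ is not perfect. However, the exact solution of the perturbed links with $z_1 = t^\ell$ has $L_{N,1}(z) \sim t^\ell$ and $z_r^2 \sim t^{\Lambda \ell}$. So $\s$ passes the $(\ell,K)$-test whenever $\ell \le K < \Lambda\ell$, and no such pair is valid. \qed

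\section{Proof of Theorem \ref{thm gain}}

We replace the links with blocks of conditions of about the same degree $p$. A block has three groups of variables. In the first two groups, each variable is close to the $p$-th power of its predecessor. The small deviations from these relations are used to express a polynomial of degree $2p$, and an inequality on that polynomial forces each variable in the third group to be close to the $2p$-th power of its predecessor. The last variable of each group is an exception, but the resulting loss is only polynomial in the size of the group.

For $k \ge 2$, define
\[
\Phi_k(y) = 1 + y_1 + \cdots + y_{k-1} + \frac{y_k^{k+1}}{y_1 \cdots y_{k-1}} - (k+1) y_k.
\]
Functions of this kind are classical; see Reznick \cite{R1989}. For positive $y$, the first $k+1$ terms have geometric mean $y_k$. Let $\xi$ be any one of these terms other than the first. Replace both $1$ and $\xi$ with $\sqrt \xi$, which preserves the product, and apply the arithmetic-geometric mean inequality. This gives
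\begin{equation}\label{eq amgm}
\Phi_k(y) \ge (\sqrt \xi - 1)^2,
\end{equation}
over $\Re$ or over $R$. The $k$ terms $\xi$ are local coordinates at $\one = (1, \ldots, 1)$. So $\Phi_k$ and its gradient vanish at $\one$, and its Hessian there is positive definite.

For $v = (v_0, \ldots, v_k)$ and $p$ a positive multiple of $2(k+1)$, define the vector $Y^p(v)$ by
\[
Y^p_j(v) = \frac{v_{j-1}^p}{v_j} \quad (1 \le j < k), \qquad Y^p_k(v) = \frac{(v_0 \cdots v_{k-1})^{p/(k+1)}}{v_k^2}.
\]
When $y = Y^p(v)$, the fraction in $\Phi_k(y)$ equals $v_{k-1}^p v_1 \cdots v_{k-1}/v_k^{2k+2}$. Hence $\Phi_k(Y^p(v)) - 1$ is a linear combination of $k+1$ Laurent monomials. Their numerators have degree at most $p+k$, and their denominators have degree at most $2k+2$ and do not involve $v_0$. If every $Y^p_j(v)$ has order zero, then
\begin{equation}\label{eq orders}
o(v_j) = p^j o(v_0) \quad (j < k), \qquad o(v_k) = \frac{p + p^2 + \cdots + p^k}{2(k+1)}\, o(v_0).
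\end{equation}

\subsection*{A block}
Fix $k \ge 3$, let $H$ be the Hessian of $\Phi_k$ at $\one$, and put
\[
b = 3k-1, \qquad A = 6k(b+1) + 3, \qquad M = 2A + 3 + (k+1)(2b+2).
\]
Let $p$ be a positive multiple of $2k(k+1)$. For variables $w_0, \ldots, w_b$, write $\omega = w_b$, $\e = \omega^A$ and $\Pi = (w_1 \cdots w_b)^2$, and let
\[
Y = Y^p(w_0, \ldots, w_k), \quad Y' = Y^p(w_k, \ldots, w_{2k}), \quad Y'' = Y^{2p}(w_{2k}, \ldots, w_b).
\]
The vector $Y''$ has $k-1$ coordinates, so $\Phi_{k-1}(Y'') - 1$ has $k$ terms. Splitting the numerator of each term in two, we can write
\[
\Phi_{k-1}(Y'') = 1 + \alpha_1\beta_1 + \cdots + \alpha_k\beta_k.
\]
Here each $\alpha_j$ and $\beta_j$ is a real multiple of a Laurent monomial in $w_{2k}, \ldots, w_b$, with numerator of degree at most $p+k$ and denominator of degree at most $2k$. Put
\[
u = \e(\alpha + \tfrac12 H^{-1}\beta), \qquad u' = \e(\alpha - \tfrac12 H^{-1}\beta).
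\]
The \emph{block with exponent $p$} consists of the following conditions:
\begin{gather}
\Pi^{k+1}(Y - \one - u) = 0, \qquad \Pi^{k+1}(Y' - \one - u') = 0, \label{B1}\\
\Pi^{k+1}\big(\e^2\omega^2 - \e^2 - \Phi_k(Y) + \Phi_k(Y')\big) \ge 0, \label{B2}\\
w_j \Pi - \omega^{2b+2} \ge 0 \qquad (2k < j < b). \label{B3}
\end{gather}
There are $2k + 1 + (k-2) = b$ conditions. The factor $\Pi^{k+1}$ clears all denominators, and every left-hand side is a polynomial of degree at most $p + M$.

\begin{lemma}\label{lem block}
Let $w$ be a vector of power series with $w(0) = 0$ and $\omega \ne 0$.
\begin{enumerate}
\item If \eqref{B1}--\eqref{B3} hold up to errors $O(\omega^M)$, then $Y$, $Y'$ and $Y''$ all equal $\one + O(t)$.
\item Suppose that \eqref{B1} holds up to errors $O(\omega^M)$ and that $Y'' = \one$. Suppose also that $w_1, \ldots, w_b$ are positive and have order at most $o(\omega)$. Then \eqref{B2} and \eqref{B3} hold, and they continue to hold when any term $O(\omega^M)$ is added to their left-hand sides.
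\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), \eqref{B3} gives $w_j\Pi \ge \frac12\omega^{2b+2} > 0$ for $2k < j < b$, and there is at least one such $j$. So these $w_j$ are positive, and $o(\Pi) \le (2b+2)\,o(\omega)$. The same bound on $o(\Pi)$ holds in case (2).

In both cases, then, each of $w_1, \ldots, w_b$ is nonzero and has order at most $(b+1)\,o(\omega)$. Therefore $u$ and $u'$ are $O(\omega^{A - 2k(b+1)})$. They have positive order, and by the choice of $A$ every cubic monomial in their coordinates is $O(\e^2\omega^3)$. By the choice of $M$, an error $O(\omega^M)$ becomes $O(\e^2\omega^3)$ after division by $\Pi^{k+1}$. So \eqref{B1} gives $Y = \one + u + O(\e^2\omega^3)$ and $Y' = \one + u' + O(\e^2\omega^3)$. Taylor's formula now yields
\begin{align*}
\Phi_k(Y) - \Phi_k(Y') &= \tfrac12 (u+u')^{\top} H (u - u') + O(\e^2\omega^3)\\
&= \e^2\, \alpha\cdot\beta + O(\e^2\omega^3).
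\end{align*}
Thus the left-hand side of \eqref{B2}, with any error $O(\omega^M)$ added, equals
\begin{equation}\label{eq key}
\Pi^{k+1}\e^2\big(\omega^2 - \Phi_{k-1}(Y'') + O(\omega^3)\big).
\end{equation}

In case (1) it follows that $\Phi_{k-1}(Y'') \le 2\omega^2$. The coordinates of $Y''$ are positive, because their numerators are nonzero even powers and their denominators are $\omega^2$ and the $w_j$ with $2k<j<b$. By \eqref{eq amgm}, each term $\xi$ of $\Phi_{k-1}(Y'')$ is $1 + O(t)$. The last coordinate of $Y''$ is the geometric mean of these terms and $1$, so $Y'' = \one + O(t)$. We have already seen that the same holds for $Y$ and $Y'$.

In case (2), $\Phi_{k-1}(Y'') = 0$, so \eqref{eq key} is positive. Moreover $w_j\Pi$ is positive and has order at most $(2b+1)\,o(\omega)$, so it dominates the other terms in \eqref{B3}.
\end{proof}

If $Y$, $Y'$ and $Y''$ have coordinates of order zero, then three applications of \eqref{eq orders} give
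\begin{equation}\label{eq gain}
o(w_b) \ge \Gamma_k\, p^b\, o(w_0), \qquad \text{where } \Gamma_k \equiv \frac{2^{k-1}}{8k(k+1)^2}.
\end{equation}
Since $\Gamma_k^{1/b} \to 2^{1/3}$ as $k \to \infty$, we can fix $k$ so that $\Gamma_k^{1/b} > \max\{\gamma, 1\}$.

\subsection*{The game}
We use the construction of Section \ref{sec lower} with $\theta = 1$. Here $r = (N-2)(a-1)$ and $d_i = N - \lceil i/(a-1) \rceil$. Put $C_0 = 2M + 2k(k+1)$ and $i_\nu = 1 + \nu b$. Let $B$ be the largest $\nu$ with $i_\nu < r$ and $d_{i_\nu + 1} \ge C_0$; it is positive when $N$ is large. For $1 \le \nu \le B$, let $p_\nu$ be the largest multiple of $2k(k+1)$ with $p_\nu + M \le d_{i_\nu+1}$. Then $p_\nu \ge M$. We impose:
\begin{itemize}
\item for $1 \le \nu \le B$, the block with exponent $p_\nu$ on the variables $z_{i_{\nu-1}}, \ldots, z_{i_\nu}$, whose conditions have level $i_\nu$;
\item for $i_B \le i < r$, the $i$-th link.
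\end{itemize}
These are $r-1$ conditions. Assign them to the pairs other than $(N,1)$, and assign $0 \ge 0$ to $(N,1)$.

Define $e_1 = 1, e_2, \ldots, e_r$ by requiring that the curve $z_i = t^{e_i}$ satisfy the unperturbed links for $i \ge i_B$, and $Y = \one$, $Y' = \one$, $Y'' = \one$ in every block. By \eqref{eq orders} the $e_i$ are increasing integers. The variable that follows a block is tied to the last variable of that block by an exponent of at least $M$. Hence
\begin{equation}\label{eq gap}
e_j \ge M e_{i_\nu} \qquad \text{for all } j > i_\nu \text{ and } 1 \le \nu \le B.
\end{equation}

\emph{The profile $\s$ is perfect.} Substitute $z_i = t^{e_i}\zeta_i$, with $\zeta_1 = 1$. Consider the following $r-1$ equations in $\zeta_2, \ldots, \zeta_r$:
\begin{itemize}
\item each perturbed link, divided by $t^{e_{i+1}}$;
\item in each block, the perturbed equations \eqref{B1}, divided by $\Pi^{k+1}$, together with $Y'' = \one$.
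\end{itemize}
These equations are analytic near $(t,\zeta) = (0,\one)$. Indeed, $u$ and $u'$ carry positive powers of $t$, and so do the divided perturbation terms, by \eqref{eq gap} and the monotonicity of the $e_i$. At $t = 0$ the equations reduce to the unperturbed links and to $Y = \one$, $Y' = \one$, $Y'' = \one$, written in the variables $\zeta$. This system is solved by $\zeta = \one$, and its Jacobian there is triangular with nonzero diagonal. The implicit function theorem gives a solution with $z_i \sim t^{e_i}$ for all $i$.

By \eqref{eq gap}, the perturbation terms in a block are $O(\omega^M)$ along this solution. So the perturbed inequalities hold, by Lemma \ref{lem block}(2). Also, $L_{N,1}(z) = z_r$ is positive, and $L_{n,s}(z) \sim t$ for the other forms. By Lemma \ref{lem game}, $\s$ has an exact curve, and so it is perfect.

\emph{Every valid pair has $\ell \ge e_r$.} If $(\ell,K)$ is valid, Lemma \ref{lem game} gives a $z$ that solves the perturbed conditions up to $O(t^{K+1})$ and has $o(z_r) \le \ell \le K$. We claim that $o(z_i) = (e_i/e_r)\,o(z_r)$ for all $i$. For $i \ge i_B$ this follows from \eqref{eq link}. Suppose that it holds for all $i \ge i_\nu$, where $\nu \ge 1$. Then $\omega = z_{i_\nu}$ is nonzero. By \eqref{eq gap}, every later variable is $O(\omega^M)$, and so is $t^{K+1}$. Thus the conditions of block $\nu$ hold up to $O(\omega^M)$, and Lemma \ref{lem block}(1) extends the claim to all $i \ge i_{\nu-1}$. In the end we obtain $\ell \ge o(z_r) = e_r\, o(z_1) \ge e_r$.

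\emph{The size of $e_r$.} Put $C = C_0 + b$, which depends only on $k$. Consecutive $d_i$ differ by at most one. Therefore $p_\nu \ge d_j - C$ whenever $i_{\nu-1} < j \le i_\nu$. By the maximality of $B$, we also have $d_j \le C$ for all $j > i_B$. There are at most $C(a-1)$ such $j$, so $bB \ge (N - 3 - C)(a-1)$. Each of the values $2, \ldots, N-2$ occurs $a-1$ times among $d_2, \ldots, d_r$. Hence, by \eqref{eq gain},
\[
e_r \ge \Gamma_k^B \prod_{j=2}^r \max\{1, d_j - C\} \ge \Big( \Gamma_k^{(N-3-C)/b}\, (N-2-C)! \Big)^{a-1}.
\]
Since $\Gamma_k^{1/b} > \gamma$, the expression in parentheses exceeds $\gamma^N N!$ for all large $N$, independently of $a$. This proves the lower bound. The upper bound for $a = 2$ is Theorem \ref{thm upper}. \qed

\section{Concluding Remarks}

For players with equally many strategies, the results fix $(\ell^*)^{1/m}$ and $(K^*)^{1/2m}$ within a factor of eight, but the exact rates of growth remain open. For two-action games, every limit point of $(\ell^*/N!)^{1/N}$ lies between $2^{1/3}$ and $2$. We have no reason to think that either end is the true value.

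The factor $2^m$ in $\Delta$ comes from the Lagrange multipliers. A binomial factor of the same origin appears in Koll\'ar's bound on the real \L{}ojasiewicz exponent, and he raised the possibility that it can be removed \cite[Remark 5]{K1999}. Theorem \ref{thm gain} shows that an exponential factor is unavoidable in the curve-selection problem that determines $\ell$. It does not answer Koll\'ar's question, whose counterpart here is the least ratio $K/\ell$ in a valid pair. Our blocks constrain their variables only when $\omega \ne 0$, and this is guaranteed by the requirement that a very small probability be positive. For two-action games we know only that the least ratio lies between $(N-1)!$ and $2^N N!$.

\begin{thebibliography}{99}

\bibitem{BM2022} S. Basu and A. Mohammad-Nezhad, \emph{Improved effective \L{}ojasiewicz inequality and applications}, arXiv:2211.10034.

\bibitem{BPR2006} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

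\bibitem{BR2018} S. Basu and M.-F. Roy, \emph{Quantitative curve selection lemma}, arXiv:1803.00505.

\bibitem{BBD1991} L. Blume, A. Brandenburger and E. Dekel, \emph{Lexicographic probabilities and equilibrium refinements}, Econometrica 59 (1991), 81--98.

\bibitem{CGP2024} I. Callejas, S. Govindan and L. Pahl, \emph{A finite characterization of perfect equilibria}, Math. Program. 203 (2024), 727--734.

\bibitem{CY1977} K. C. Chung and T. H. Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. 14 (1977), 735--743.

\bibitem{D2003} R. S. Datta, \emph{Universality of Nash equilibria}, Math. Oper. Res. 28 (2003), 424--432.

\bibitem{GK2002} S. Govindan and T. Klumpp, \emph{Perfect equilibrium and lexicographic beliefs}, Int. J. Game Theory 31 (2002), 229--243.

\bibitem{JPT2013} G. Jeronimo, D. Perrucci and E. Tsigaridas, \emph{On the minimum of a polynomial function on a basic closed semialgebraic set and applications}, SIAM J. Optim. 23 (2013), 241--255.

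\bibitem{K1999} J. Koll\'ar, \emph{An effective \L{}ojasiewicz inequality for real polynomials}, Period. Math. Hungar. 38 (1999), 213--221; arXiv:math/9904161.

\bibitem{KS2014} K. Kurdyka and S. Spodzieja, \emph{Separation of real algebraic sets and the \L{}ojasiewicz exponent}, Proc. Amer. Math. Soc. 142 (2014), 3089--3102.

\bibitem{MM1997} R. D. McKelvey and A. McLennan, \emph{The maximal number of regular totally mixed Nash equilibria}, J. Econ. Theory 72 (1997), 411--425.

\bibitem{MS1987} A. Morgan and A. Sommese, \emph{A homotopy for solving general polynomial systems that respects $m$-homogeneous structures}, Appl. Math. Comput. 24 (1987), 101--113.

\bibitem{NR2009} J. Nie and K. Ranestad, \emph{Algebraic degree of polynomial optimization}, SIAM J. Optim. 20 (2009), 485--502.

\bibitem{OR2026} E. Orzech and M. Rinard, \emph{Nash equilibria with derangement degree probabilities}, arXiv:2605.27257.

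\bibitem{R1989} B. Reznick, \emph{Forms derived from the arithmetic-geometric inequality}, Math. Ann. 283 (1989), 431--464.

\bibitem{S1975} R. Selten, \emph{Reexamination of the perfectness concept for equilibrium points in extensive games}, Int. J. Game Theory 4 (1975), 25--55.

\end{thebibliography}

\end{document}
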